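\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Omg}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\frh}{\mathfrak h}
\newcommand{\bA}{\mathbf A}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dD}{\mathbb D}
\newcommand{\dZ}{\mathbb Z}

\begin{document}

\title[Higher magnetic Neumann eigenvalues]{Isoperimetric inequalities for higher magnetic Neumann eigenvalues via the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

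\begin{abstract}
We prove sharp isoperimetric inequalities for the magnetic Neumann Laplacian at every intensity of the homogeneous magnetic field. For each $n\ge2$, the disk is the unique maximizer of the $n$-th eigenvalue among smooth, simply-connected planar domains of given area whenever the magnetic flux lies in $[n-1-\ell_n,n-1)$. Here $\ell_n\ge1$ is explicit and grows like $\sqrt{n/2}$. The disk also minimizes the eigenvalue counting function at all energies between the lowest Landau level and twice that level. For $n\ge3$ the threshold $n-1$ is optimal: at this flux there are non-circular maximizers, and immediately above it the disk is no longer a maximizer.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and background}
By the theorem of Szeg\H{o}~\cite{S54} and Weinberger~\cite{W56}, the disk has the largest second Neumann eigenvalue among planar domains of given area. This property is lost at the next index, where two equal disks do better~\cite{GNP}. For higher indices one has bounds such as P\'olya's inequality, recently established for simply-connected planar domains~\cite{TW,TW2}, but these do not identify an optimal shape.

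In a homogeneous magnetic field the lowest Neumann eigenvalue is positive. Fournais and Helffer~\cite{FH} conjectured that the disk maximizes it among simply-connected domains of given area. Kachmar and Lotoreichik~\cite{KL} approached this question with trial functions that are constant on the level lines of the torsion function, and proved the conjecture for ellipses in moderate fields. Colbois, L\'ena, Provenzano and Savo~\cite{CLPS} then proved it for general domains, as long as the ground state of the disk is radial. This restricts the flux to a bounded interval.

Little is known about optimal shapes when the field is arbitrary. The bounds of Laugesen and Siudeja~\cite{LS} for starlike domains hold for all fields and are attained by disks, but they contain a shape-dependent factor. Fournais, Frank, Goffeng, Kachmar and Sundqvist~\cite{FFGKS} showed that, among simply-connected domains of given area, the disk has the fewest eigenvalues below the lowest Landau level. Their result concerns this single energy. For Dirichlet conditions, the computations of Baur~\cite{B} suggest that the disk minimizes the $n$-th eigenvalue once the flux exceeds $n$.

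In this paper we show that \emph{every} higher magnetic Neumann eigenvalue is maximized by the disk on an explicit interval of fluxes, and that these intervals cover all field intensities. For $n\ge3$ we also show that the right endpoint of the interval is optimal.

\subsection{Magnetic Neumann Laplacian}
Throughout, $\Omg\subset\dR^2\simeq\dC$ is a bounded, simply-connected, $C^\infty$-smooth domain, $\cB$ is the disk of the same area centered at the origin, and $R$ is its radius. Let $b>0$, and let $\bA$ be a smooth vector potential with $\operatorname{curl}\bA=b$. The form
\[
 \frh_b^\Omg[u]:=\int_\Omg|(\nb-\ii\bA)u|^2\dd x,\qquad u\in H^1(\Omg),
\]
defines the magnetic Neumann Laplacian in $L^2(\Omg)$. Its eigenvalues, repeated according to multiplicity, are denoted by $0<\mu_1^b(\Omg)\le\mu_2^b(\Omg)\le\dots$; they do not depend on the choice of $\bA$. The flux, the counting function and the Fraenkel asymmetry are
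\[
 \Phi:=\frac{b|\Omg|}{2\pi},\qquad
 N_b(E;\Omg):=\#\{n\colon\mu_n^b(\Omg)\le E\},\qquad
 \alpha(\Omg):=\min_{x\in\dR^2}\frac{|\Omg\,\triangle\,(x+\cB)|}{|\Omg|}.
\]

\subsection{On the main results}
For $n\ge2$ we set
\[
 \ell_n:=\max\Big\{1,\frac{\sqrt{2n-1}-1}{2}\Big\}.
\]

\begin{thm}\label{thm:iso}
Let $n\ge2$, and assume that at least one of the following conditions holds:
\[
 {\rm(a)}\quad n-1-\ell_n\le\Phi\le n-1,\qquad\qquad
 {\rm(b)}\quad b\le\mu_n^b(\cB)\le 2b.
\]
Then
\begin{equation}\label{eq:iso}
 \mu_n^b(\Omg)\le\mu_n^b(\cB).
\end{equation}
If moreover $\Phi\ne n-1$, then there is $c>0$, depending only on $n$ and $\Phi$, such that
\[
 \mu_n^b(\Omg)\le\mu_n^b(\cB)-\frac{c\,\alpha(\Omg)^3}{|\Omg|}.
\]
In particular, equality in~\eqref{eq:iso} then holds only for disks.
\end{thm}

For every $b>0$, condition~(a) is satisfied by $n=\lceil\Phi\rceil+1$. For large $\Phi$ it is satisfied by about $\sqrt{\Phi/2}$ consecutive indices. For $n=2$ the theorem covers $0<\Phi\le1$, and it gives Szeg\H{o}'s inequality in the limit $b\to0$. It also extends the comparison of counting functions in~\cite{FFGKS} from one energy to an interval.

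\begin{cor}\label{cor:count}
For all $b>0$ and all $E\in[b,2b]$ one has $N_b(E;\Omg)\ge N_b(E;\cB)$.
\end{cor}

Our second theorem describes what happens at the flux $n-1$, where $\mu_n^b(\cB)=b$.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $n\ge2$ and $\Phi=n-1$, and assume that equality holds in~\eqref{eq:iso}. Then there are points $z_1,\dots,z_{n-1}\in\Omg$, not necessarily distinct, such that
\begin{equation}\label{eq:quad}
 \frac1{|\Omg|}\int_\Omg h\dd x=\frac1{n-1}\sum_{j=1}^{n-1}h(z_j)
 \qquad\text{for all harmonic } h\in C^\infty(\overline\Omg).
\end{equation}
If $n=2$, then $\Omg$ is a disk.
\item[(ii)] For each $n\ge3$ there exist a smooth convex domain $\Omg$, different from a disk, and $\varepsilon>0$ such that
\[
 \mu_n^b(\Omg)=\mu_n^b(\cB)\ \text{ if }\Phi=n-1,\qquad
 \mu_n^b(\Omg)>\mu_n^b(\cB)\ \text{ if }n-1<\Phi<n-1+\varepsilon.
\]
\end{itemize}
\end{thm}

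Thus, for $n\ge3$, the upper endpoint in~(a) cannot be increased. The lower endpoint in~(b) and in Corollary~\ref{cor:count} cannot be decreased either. The Fournais--Helffer conjecture itself is the case $n=1$. It concerns an eigenvalue below the Landau level and is not settled here.

Our trial functions have the form $F(\psi)P/|P|$. Here $P$ is a finite Blaschke product on $\Omg$, $v_\Omg$ is the torsion function, and $\psi=-bv_\Omg-\log|P|$. The profile $F$ is given explicitly in terms of the distribution function of $\psi$. We show that the Rayleigh quotient is bounded by an eigenvalue of the disk \emph{wherever the zeros of $P$ are placed}. The zeros can therefore be used to meet $n-1$ orthogonality conditions.

Several ingredients come from earlier work. Level lines of the torsion function were used in~\cite{KL,CLPS}, and the idea of comparing the resulting one-dimensional problem with that of the disk through the isoperimetric inequality is from~\cite{CLPS}. Provenzano and Savo~\cite{PS} applied this idea to a Green function with one movable pole, in order to bound the second non-magnetic Neumann eigenvalue on the sphere. A Riccati function of the model disk is also used in~\cite{WW}. The combination of Blaschke products with Borsuk's theorem goes back to the work of Fisher and Micchelli~\cite{FM} on widths of classes of analytic functions. The remainder term is obtained by the method of Hansen and Nadirashvili~\cite{HN}.

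\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the gauge and collects facts on Blaschke products and on the disk. In Section~\ref{sec:bound} we bound $\mu_{m+1}^b(\Omg)$ by the lowest eigenvalue of the disk with angular momentum $m\ge\Phi$. In Section~\ref{sec:order} we locate that eigenvalue in the spectrum of the disk, and deduce Theorem~\ref{thm:iso} and Corollary~\ref{cor:count}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:integer}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Torsion function and the choice of gauge}
The torsion function $v_\Omg\in C^\infty(\overline\Omg)$ solves $-\Delta v_\Omg=1$ in $\Omg$ and vanishes on $\p\Omg$. By the maximum principle and Talenti's theorem~\cite{T},
\begin{equation}\label{eq:talenti}
 0<v_\Omg\le\frac{R^2}{4}=\frac{\Phi}{2b}\qquad\text{in }\Omg.
\end{equation}
We write $\nb^\perp=(-\p_2,\p_1)^\top$ and from now on use the gauge $\bA:=-b\nb^\perp v_\Omg$. The outer unit normal is denoted by $\nu$, and the norm in $L^2(\Omg)$ by $\|\cdot\|$.

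\subsection{Blaschke products on a general domain}
Fix a conformal map $\chi$ of $\Omg$ onto the unit disk $\dD$. It extends to a $C^\infty$-diffeomorphism of the closures. For an integer $m\ge0$, let $\cP_m$ be the set of functions
\[
 P=e^{\ii\vartheta}\prod_{j=1}^k\frac{\chi-\chi(z_j)}{1-\overline{\chi(z_j)}\chi},
 \qquad\vartheta\in\dR,\quad 0\le k\le m,\quad z_1,\dots,z_k\in\Omg.
\]
We call $k$ the degree of $P$. The next proposition lets us use $\cP_m$ in place of an $(m+1)$-dimensional trial space; compare~\cite{FM}.

\begin{prop}\label{prop:borsuk}
Let $\cP_m\ni P\mapsto u_P\in H^1(\Omg)\setminus\{0\}$ satisfy $u_{-P}=-u_P$. Assume that $u_{P_i}\to u_P$ in $L^2(\Omg)$ whenever $P_i\to P$ locally uniformly in $\Omg$. Then, for some $P\in\cP_m$, the function $u_P$ is orthogonal to the first $m$ magnetic Neumann eigenfunctions. For this $P$,
\[
 \mu_{m+1}^b(\Omg)\le\frac{\frh_b^\Omg[u_P]}{\|u_P\|^2}.
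\]
\end{prop}

\begin{proof}
Let $p\ne0$ be a polynomial of degree at most $m$. Replace each of its factors $\zeta-a$ with $|a|<1$ by $1-\bar a\zeta$, and multiply by a unimodular constant to make the value at $0$ positive. The resulting polynomial $p^\sharp$ has degree at most $m$ and satisfies
\begin{equation}\label{eq:outer}
 p^\sharp\ne0\ \text{ in }\dD,\qquad p^\sharp(0)>0,\qquad|p^\sharp|=|p|\ \text{ on }\p\dD.
\end{equation}
These properties determine $p^\sharp$, since $\log|p^\sharp|$ is the Poisson integral of $\log|p|$. If $p_i\to p\ne0$, then the sequence $p_i^\sharp$ is bounded, and by Hurwitz's theorem each of its limit points satisfies~\eqref{eq:outer}. Hence $p_i^\sharp\to p^\sharp$.

It follows that $p\mapsto P:=(p/p^\sharp)\circ\chi\in\cP_m$ is odd, and continuous for locally uniform convergence. Restrict this map to the unit sphere $S^{2m+1}$ in the space of polynomials. The inner products of $u_P$ with the first $m$ eigenfunctions then define an odd continuous map $S^{2m+1}\to\dC^m$. By the Borsuk--Ulam theorem this map has a zero. The inequality follows from the variational principle.
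\end{proof}

To $P\in\cP_m$ of degree $k$ we associate the function $\psi:=-bv_\Omg-\log|P|$. It is smooth on $\overline\Omg\setminus\{z_1,\dots,z_k\}$, tends to $+\infty$ at each $z_j$, and satisfies
\begin{equation}\label{eq:psi}
 \Delta\psi=b-2\pi\sum_{j=1}^k\delta_{z_j}\ \text{ in }\Omg,\qquad\psi=0\ \text{ on }\p\Omg.
\end{equation}
Away from the points $z_j$ it is real-analytic in $\Omg$ and non-constant. Its level sets and its critical set therefore have zero area.

By the Cauchy--Riemann equations, $\nb\arg P-\bA=-\nb^\perp\psi$. Hence, if $F$ is real-valued and locally Lipschitz and $u=F(\psi)P/|P|$, then almost everywhere
\begin{equation}\label{eq:density}
 |(\nb-\ii\bA)u|^2=\big(F'(\psi)^2+F(\psi)^2\big)|\nb\psi|^2.
\end{equation}
The choice $F(t)=e^{-t}$ gives the function $U_P:=e^{bv_\Omg}P\in C^\infty(\overline\Omg)$.

\begin{prop}\label{prop:U}
Let $P$ have degree $k$. Then $-(\nb-\ii\bA)^2U_P=bU_P$ in $\Omg$, and
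$\nu\cdot(\nb-\ii\bA)U_P=-(\p_\nu\psi)U_P$ on $\p\Omg$. Moreover,
\begin{equation}\label{eq:U}
 \frh_b^\Omg[U_P]-b\|U_P\|^2=2\pi(k-\Phi).
\end{equation}
\end{prop}

\begin{proof}
Away from the zeros of $P$ we have $(\nb-\ii\bA)U_P=\mathbf gU_P$ with $\mathbf g=-\nb\psi-\ii\nb^\perp\psi$. The differential equation follows from $\mathbf g\cdot\mathbf g=0$ and $\operatorname{div}\mathbf g=-b$. The boundary identity holds because $\psi$ is constant on $\p\Omg$. Since $|U_P|=1$ on $\p\Omg$, integration by parts shows that the left-hand side of~\eqref{eq:U} equals $-\int_{\p\Omg}\p_\nu\psi\dd\cH^1$. By~\eqref{eq:psi} this is $2\pi k-b|\Omg|$.
\end{proof}

\subsection{Magnetic Neumann Laplacian on a disk}
On $\cB$ the operator splits into fibers labelled by the angular momentum $m\in\dZ$; see~\cite[Section~2.3]{KL}. We use the radial variable $s=br^2/2\in(0,\Phi)$ and measure energy in units of $b$. The $m$-th fiber then acts in $L^2(0,\Phi)$ and has the form
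\begin{equation}\label{eq:fiber}
 f\mapsto\int_0^\Phi\Big(2s|f'|^2+\frac{(m-s)^2}{2s}|f|^2\Big)\dd s.
\end{equation}
Its eigenfunctions satisfy $f'(\Phi)=0$ and
\begin{equation}\label{eq:ode}
 -(2sf')'+\frac{(m-s)^2}{2s}f=\theta f.
\end{equation}
For $m\ge0$ they are multiples of
\begin{equation}\label{eq:kummer}
 s^{m/2}e^{-s/2}M\big(\tfrac{1-\theta}2,m+1,s\big),
\end{equation}
where $M$ is Kummer's function. Wherever a solution $f$ of~\eqref{eq:ode} does not vanish, the function $y=2sf'/f$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
 2sy'+y^2=(m-s)^2-2\theta s.
\end{equation}
We denote by $\theta_m=\theta_m(\Phi)>0$ the lowest eigenvalue of~\eqref{eq:fiber}, and by $f_m$ a corresponding eigenfunction which is positive on $(0,\Phi]$. Thus $b\theta_m$ is the lowest eigenvalue of the disk with angular momentum $m$.

\begin{prop}\label{prop:disk}
Let $m\ge0$ be an integer. Then the following hold.
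\begin{itemize}
\item[(i)] $\theta_{-m}=\theta_m+2m$. If $m\ge\Phi$, then $\theta_{m+1}>\theta_m$.
\item[(ii)] $\operatorname{sign}(\theta_m-1)=\operatorname{sign}(m-\Phi)$.
\item[(iii)] If $m>\Phi$, then $y:=2sf_m'/f_m$ is smooth on $[0,\Phi]$, and
\[
 y(0)=m,\qquad y(\Phi)=0,\qquad 0\le y(s)<m-s\quad\text{for }s\in(0,\Phi].
\]
\end{itemize}
\end{prop}

\begin{proof}
Item (i) follows by comparing the potentials in~\eqref{eq:fiber}.

The function $g(s)=s^{m/2}e^{-s/2}$ solves~\eqref{eq:ode} with $\theta=1$, and $2sg'/g=m-s$. With $y=2sf_m'/f_m$, the Wronskian identity reads
\[
 \big(m-s-y(s)\big)f_m(s)g(s)=(\theta_m-1)\int_0^sf_mg.
\]
Taking $s=\Phi$ gives~(ii). The same identity then gives the upper bound in~(iii). The smoothness of $y$ and the value $y(0)$ follow from~\eqref{eq:kummer}.

Finally, for $m>\Phi$ the potential in~\eqref{eq:ode} is decreasing on $(0,\Phi)$. Hence $2sf_m'$ first increases and then decreases. It vanishes at both endpoints, so it is non-negative.
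\end{proof}

\section{A bound on the higher magnetic Neumann eigenvalues}\label{sec:bound}
In this section $m$ is an integer with $m\ge\Phi$. For $P\in\cP_m$ and $t\ge0$ we set
\[
 \Omg_t:=\{x\in\Omg\colon\psi(x)>t\},\qquad S(t):=\frac{b|\Omg_t|}{2\pi},
\]
where the zeros of $P$ are included in $\Omg_t$. We also use the strictly decreasing function
\[
 T(s):=\int_s^\Phi\frac{m-\tau}{2\tau}\dd\tau,\qquad s\in(0,\Phi].
\]
For $\Omg=\cB$ and $P=(z/R)^m$ one has $\psi=T(b|z|^2/2)$, so that $T(S(t))=t$. The next lemma measures the deviation from this identity for general $\Omg$ and $P$. We abbreviate
\[
 \alpha:=\alpha(\Omg)\in[0,2),\qquad\sigma:=\Big(1-\frac\alpha8\Big)\Phi\in\Big(\frac{3\Phi}4,\Phi\Big].
\]

\begin{lem}\label{lem:level}
Let $P\in\cP_m$ have degree $k\ge1$. Then $S$ is positive and absolutely continuous, and the function
\[
 q:=(T\circ S)'=-\frac{(m-S)S'}{2S}
\]
has the following properties.
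\begin{itemize}
\item[(i)] For almost every $t>0$,
\[
 \int_{\{\psi=t\}}|\nb\psi|\dd\cH^1=2\pi(k-S(t)),\qquad
 q(t)\ge\frac{|\p\Omg_t|^2}{4\pi|\Omg_t|}\ge1.
\]
\item[(ii)] Let $t_\star:=\inf\{t\ge0\colon S(t)\le\sigma\}$. Then $t_\star\le T(\sigma)$, and
\[
 T\big(\max\{S(0),\sigma\}\big)+\int_0^{t_\star}(q-1)\dd t\ge\gamma\alpha^2T(\sigma)
\]
with an absolute constant $\gamma\in(0,\frac14]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The set $\Omg_t$ contains a neighbourhood of each zero of $P$, so $S>0$. The critical set of $\psi$ has zero area. By the co-area formula, $S$ is therefore absolutely continuous, with
\[
 -S'(t)=\frac b{2\pi}\int_{\{\psi=t\}}\frac{\dd\cH^1}{|\nb\psi|}\qquad\text{for almost every }t>0.
\]
By Sard's theorem almost every $t>0$ is a regular value. For such $t$ the set $\Omg_t$ is smooth and relatively compact in $\Omg$. Integrating~\eqref{eq:psi} over it gives the first identity. The Cauchy--Schwarz inequality now yields
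\[
 |\p\Omg_t|^2\le-\frac{4\pi^2}{b}(k-S)S'\le-\frac{4\pi^2}{b}(m-S)S'=4\pi|\Omg_t|\,q.
\]
The last claim in~(i) is the isoperimetric inequality, which does not require $\Omg_t$ to be connected.

\smallskip
\noindent(ii) We use the quantitative isoperimetric inequality~\cite{FMP} in the following form. There is $\gamma\in(0,\frac14]$ such that every bounded, smooth, non-empty open set $G\subset\dR^2$ satisfies
\begin{equation}\label{eq:FMP}
 \frac{4\pi|G|}{|\p G|^2}\le1-4\gamma\,\alpha(G)^2.
\end{equation}
If $S(0)\le\sigma$, then $t_\star=0$ and the claim is clear. Otherwise $S(t_\star)=\sigma$, and
\[
 t_\star\le\int_0^{t_\star}q\dd t=T(\sigma)-T(S(0)).
\]
For $t<t_\star$ we have $|\Omg\setminus\Omg_t|\le\alpha|\Omg|/8$. Let $D'$ be any disk of area $|\Omg_t|$, and let $D$ be the concentric disk of area $|\Omg|$. Then
\[
 \alpha|\Omg|\le|\Omg\,\triangle\,D|\le|\Omg_t\,\triangle\,D'|+2|\Omg\setminus\Omg_t|,
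\]
whence $\alpha(\Omg_t)\ge\alpha/2$. By~(i) and~\eqref{eq:FMP}, $q-1\ge\gamma\alpha^2q$ almost everywhere on $(0,t_\star)$. Integrating this inequality and using $\gamma\alpha^2\le1$ completes the proof.
\end{proof}

We can now prove the bound on which the rest of the paper is based.

\begin{thm}\label{thm:main}
Let $\Omg\subset\dR^2$ be a bounded, simply-connected, $C^\infty$-smooth domain, let $b>0$, and let $m\ge\Phi$ be an integer. Then
\[
 \mu_{m+1}^b(\Omg)\le b\,\theta_m(\Phi)-\frac{c\,\alpha(\Omg)^3}{|\Omg|},
\]
where $c\ge0$ depends only on $m$ and $\Phi$, and $c>0$ if $m>\Phi$.
\end{thm}

\begin{proof}
If $m=\Phi$, then $\theta_m=1$. The claim with $c=0$ follows from~\eqref{eq:U} and Proposition~\ref{prop:borsuk} applied to $P\mapsto U_P$.

Assume from now on that $m>\Phi$, so that $\theta:=\theta_m>1$. With $y$ as in Proposition~\ref{prop:disk}\,(iii), define on $[0,\Phi]$ the smooth functions
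\[
 \kappa(s):=\frac{y(s)}{m-s},\qquad w(s):=(m-s)\big(1-\kappa(s)^2\big).
\]
Then $\kappa(0)=1$, while $0\le\kappa<1$ and $w>0$ on $(0,\Phi]$. Equation~\eqref{eq:riccati} becomes
\begin{equation}\label{eq:yprime}
 y'(s)=w(s)\frac{m-s}{2s}-\theta.
\end{equation}

\smallskip
\noindent\emph{Step 1: the trial functions.} For $P\in\cP_m$ we set
\[
 u_P:=F(\psi)\frac P{|P|},\qquad
 F(t):=\begin{cases}
 e^{-t},&t\le0,\\
 \exp\Big(-\displaystyle\int_0^t\kappa(S(\tau))\dd\tau\Big),&t>0.
 \end{cases}
\]
The singularities of $\psi$ are logarithmic, so $S$ decays exponentially. Since $1-\kappa(s)=O(s)$, we get
\[
 e^{-t}\le F(t)\le C_Pe^{-t},\qquad|F'|\le F.
\]
The function $|P|\,|\nb\psi|$ is bounded. Hence $u_P$, extended by zero at the zeros of $P$, is continuous and has a bounded gradient by~\eqref{eq:density}. Thus $u_P\in H^1(\Omg)\setminus\{0\}$. As $\psi\ge-bv_\Omg$, the estimate~\eqref{eq:talenti} gives
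\begin{equation}\label{eq:sup}
 |u_P|^2\le e^\Phi\qquad\text{for all }P\in\cP_m.
\end{equation}

Clearly $u_{-P}=-u_P$. Suppose that $P_i\to P$ locally uniformly, and mark the objects associated with $P_i$ by the index $i$. Then $\psi_i\to\psi$ almost everywhere. The level sets of $\psi$ have zero area, so $S_i(t)\to S(t)$ for every $t\ge0$. It follows that $F_i\to F$ locally uniformly, and that $u_{P_i}\to u_P$ almost everywhere. By~\eqref{eq:sup} the convergence also holds in $L^2(\Omg)$. Hence Proposition~\ref{prop:borsuk} applies to this family.

It remains to estimate the Rayleigh quotient uniformly in $P$. We write
\[
 \frh_b^\Omg[u_P]-b\theta\|u_P\|^2=2\pi(Q_++Q_-),
\]
where $2\pi Q_\pm$ is the contribution of the set $\{\pm\psi>0\}$. We also put $s_0:=S(0)$.

\smallskip
\noindent\emph{Step 2: the region $\psi>0$.} Let $P$ have degree $k\ge1$. In this step $\kappa$, $w$ and $y$ are evaluated at $S(t)$. By~\eqref{eq:density}, the co-area formula, Lemma~\ref{lem:level}\,(i) and the inequality $k\le m$,
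\begin{equation}\label{eq:Qplus0}
 Q_+\le\int_0^\infty F^2\Big[(1+\kappa^2)(m-S)+\theta S'\Big]\dd t.
\end{equation}
On the other hand, \eqref{eq:yprime} and $F'=-\kappa F$ give
\[
 \frac{\mathrm d}{\mathrm dt}\big(yF^2\big)=F^2\Big[-wq-\theta S'-2\kappa^2(m-S)\Big].
\]
The sum of this derivative and the integrand in~\eqref{eq:Qplus0} is $F^2w(1-q)$. Since $F(0)=1$ and $F(t)\to0$ as $t\to\infty$, we obtain
\begin{equation}\label{eq:Qplus}
 Q_+\le y(s_0)-\int_0^\infty F^2w\,(q-1)\dd t.
\end{equation}
If $P$ is constant, then $\psi<0$ in $\Omg$, so that $s_0=0$ and $Q_+=0$. In that case~\eqref{eq:Qplus} holds with the integral omitted.

\smallskip
\noindent\emph{Step 3: the region $\psi<0$.} For a regular value $t<0$, the set $\{\psi<t\}$ is relatively compact in $\Omg$ and contains no zero of $P$. Hence $\int_{\{\psi=t\}}|\nb\psi|\dd\cH^1=b\,|\{\psi<t\}|$. By~\eqref{eq:density}, the co-area formula and Fubini's theorem,
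\[
 \int_{\{\psi<0\}}|(\nb-\ii\bA)u_P|^2\dd x
 =b\int_{-\infty}^02e^{-2t}|\{\psi<t\}|\dd t
 =b\int_{\{\psi<0\}}\big(e^{-2\psi}-1\big)\dd x.
\]
Using $\theta>1$ we find
\begin{equation}\label{eq:Qminus}
 Q_-=-\frac b{2\pi}\int_{\{\psi<0\}}\big((\theta-1)e^{-2\psi}+1\big)\dd x\le-\theta(\Phi-s_0).
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} Integrating~\eqref{eq:yprime} and using $y(\Phi)=0$, we get
\[
 y(s_0)=\theta(\Phi-s_0)-\int_{s_0}^\Phi w(s)\frac{m-s}{2s}\dd s.
\]
Adding~\eqref{eq:Qplus} and~\eqref{eq:Qminus} therefore gives
\begin{equation}\label{eq:key}
 Q_++Q_-\le-\int_{s_0}^\Phi w(s)\frac{m-s}{2s}\dd s-\int_0^\infty F^2w(S)(q-1)\dd t\le0,
\end{equation}
where the second integral is absent for constant $P$.

Let $w_\star>0$ be the minimum of $w$ on $[3\Phi/4,\Phi]$. The first integral in~\eqref{eq:key} is at least $w_\star T(\max\{s_0,\sigma\})$. On $(0,t_\star)$ we have $w(S)\ge w_\star$ and $F\ge e^{-T(3\Phi/4)}$. Lemma~\ref{lem:level}\,(ii) thus yields
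\[
 Q_++Q_-\le-w_\star e^{-2T(3\Phi/4)}\gamma\alpha^2T(\sigma).
\]
For constant $P$ the same bound follows from the first integral alone. Finally, $T(\sigma)\ge(m-\Phi)\alpha/16$, and $\|u_P\|^2\le e^\Phi|\Omg|$ by~\eqref{eq:sup}. Hence, for every $P\in\cP_m$,
\[
 \frac{\frh_b^\Omg[u_P]}{\|u_P\|^2}\le b\theta-\frac{c\,\alpha^3}{|\Omg|},\qquad
 c:=\frac\pi8\,\gamma\,w_\star(m-\Phi)\,e^{-\Phi-2T(3\Phi/4)}.
\]
The theorem now follows from Proposition~\ref{prop:borsuk}.
\end{proof}

\begin{remark}
The sign in~\eqref{eq:key} rests on the inequality $|y(s)|\le m-s$. When $0<m<\Phi$, the factor $m-s$ changes sign inside the disk, and the argument does not apply. Theorem~\ref{thm:sharp}\,(ii) shows that for $m\ge2$ the conclusion itself fails when $\Phi$ is slightly larger than $m$.
\end{remark}

\section{Ordering of the eigenvalues of the disk}\label{sec:order}
Theorem~\ref{thm:main} is an isoperimetric inequality whenever $b\theta_m$ is the $(m+1)$-th eigenvalue of the disk. We now check this under the assumptions of Theorem~\ref{thm:iso}.

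\begin{lem}\label{lem:second}
The eigenvalues of the disk in $(0,2b]$, counted with multiplicity, are the numbers $b\theta_l$ with $l\ge0$ and $\theta_l\le2$.
\end{lem}

\begin{proof}
For $l<0$ we have $\theta_l>2$ by Proposition~\ref{prop:disk}\,(i). Suppose that a fiber with $l\ge0$ has an eigenvalue $\theta\le2$ other than its lowest one. A corresponding real eigenfunction $f$ then has a zero in $(0,\Phi)$; let $s_0$ be the largest one.

The function $(l+1-s)s^{l/2}e^{-s/2}$ solves~\eqref{eq:ode} with $m=l$ and eigenvalue $3$. It is therefore the ground state on $(0,l+1)$ with a Dirichlet condition at $l+1$. Domain monotonicity of Dirichlet eigenvalues gives $s_0>l+1$.

The function $y=2sf'/f$ tends to $+\infty$ as $s\downarrow s_0$ and vanishes at $\Phi$. Let $s_1$ be its first zero in $(s_0,\Phi]$. By~\eqref{eq:riccati},
\begin{equation}\label{eq:super}
 2sy'+y^2\ge(s-l)^2-4s.
\end{equation}
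Since $y'(s_1)\le0$, the right-hand side is non-positive at $s_1$. It is also negative at $l+1$, and it is convex. Hence $(s-l)^2\le4s$ on $[s_0,s_1]$.

On this interval put
\[
 \tau:=s-l-1>0,\qquad\rho:=\frac{\tau^2}{6s}<\frac23,\qquad\eta:=\frac{2s}{\tau}(1-\rho)^2-1.
\]
Then $\eta=\frac{2s}\tau-\frac{2\tau}3+\frac{\tau^3}{18s}-1$, and direct differentiation gives
\[
 2s\eta'+\eta^2=\tau^2+\frac{4\tau}3+1-4s-\frac{2\tau^3}{9s}-\frac{4s^2}{\tau^2}\rho^3(4-\rho)<(s-l)^2-4s.
\]
Since $y>\eta$ near $s_0$, comparison with~\eqref{eq:super} shows that $y>\eta$ on $(s_0,s_1]$.

For fixed $\tau$, the expression $s(1-\tau^2/(6s))^2$ increases in $s$ when $6s>\tau^2$. As $s\ge(\tau+1)^2/4$, we get
\[
 \eta\ge\frac{(\tau^2+6\tau+3)^2}{18\tau(\tau+1)^2}-1
 =\frac{(\tau^2-3\tau-3)^2+3\tau^2}{18\tau(\tau+1)^2}>0.
\]
This contradicts $y(s_1)=0$.
\end{proof}

Together with Proposition~\ref{prop:disk}\,(i) and~(ii), the lemma shows that the disk has exactly $\lceil\Phi\rceil$ eigenvalues below $b$. It also shows that the eigenvalues in $[b,2b]$ are simple and are given by
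\begin{equation}\label{eq:order}
 \mu_{m+1}^b(\cB)=b\theta_m,\qquad\text{where } m\ge\Phi\text{ and }\theta_m\le2.
\end{equation}

\begin{prop}\label{prop:order}
Let $m\ge1$ and $m-\ell_{m+1}\le\Phi\le m$. Then $\mu_{m+1}^b(\cB)=b\theta_m$.
\end{prop}

\begin{proof}
We begin with an upper bound on $\theta_m$. Put
\[
 d:=m-\Phi,\qquad I_j:=\int_0^\Phi s^je^{-s}\dd s,\qquad\Sigma:=\Phi^{-m}e^\Phi I_m.
\]
Integration by parts gives
\[
 \Phi^{-m}e^\Phi I_{m-1}=\frac{\Sigma+1}m,\qquad\Phi^{-m}e^\Phi I_{m+1}=(m+1)\Sigma-\Phi.
\]
The trial function $s^{m/2}e^{-s/2}$ in~\eqref{eq:fiber} and the Cauchy--Schwarz inequality $I_m^2\le I_{m-1}I_{m+1}$ yield, respectively,
\begin{equation}\label{eq:Sigma}
 \theta_m\le1+\frac d\Sigma\qquad\text{and}\qquad\Sigma^2+(d+1)\Sigma\ge\Phi.
\end{equation}

Let $m\ge4$. Then $\ell_{m+1}=(\sqrt{2m+1}-1)/2$, and the assumption gives $2d^2+d\le\Phi$. By~\eqref{eq:Sigma} we have $\Sigma\ge d$ and thus $\theta_m\le2$. The claim follows from~\eqref{eq:order}.

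Now let $m\in\{1,2,3\}$, so that $m-1\le\Phi\le m$. The number $\Lambda_l(\Phi):=R^2b\theta_l=2\Phi\theta_l$ is the lowest eigenvalue of the form
\begin{equation}\label{eq:unit}
 \int_0^1\Big(|f'|^2+\frac{(l-\Phi r^2)^2}{r^2}|f|^2\Big)r\dd r
\end{equation}
in $L^2((0,1);r\dd r)$. Hence $\Lambda_m$ is decreasing on $(0,m]$, $\Lambda_{-1}$ is increasing, and $\Lambda_l\ge\Lambda_{-1}$ for $l<0$. We claim that
\begin{equation}\label{eq:small}
 \Lambda_m\le\Lambda_{-1}\qquad\text{and}\qquad\Lambda_m<10.
\end{equation}

For $m=1$, the first inequality follows from Proposition~\ref{prop:disk}\,(i), and the trial function $f(r)=r$ gives $\Lambda_1\le4$.

For $m=2$, the positive eigenfunction $s(3-s)e^{-s/2}$ shows that $\theta_2(1)=3$. Also $\theta_{-1}(1)=\theta_1(1)+2=3$. Thus $\Lambda_2\le6\le\Lambda_{-1}$ for $\Phi\in[1,2]$.

For $m=3$, the inequalities~\eqref{eq:Sigma} at $\Phi=2$ give $\Sigma\ge\sqrt3-1$, and so $\theta_3(2)\le(3+\sqrt3)/2<12/5$. To estimate $\theta_{-1}(2)$, consider the positive solution $f=s^{1/2}e^{-s/2}M(\frac3{10},2,s)$ of~\eqref{eq:ode} with angular momentum $1$ and $\theta=2/5$. The terms $a_j$ of the power series of $M(\frac3{10},2,s)$ at $s=2$ are positive, and
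\[
 a_0=1,\qquad a_1=0.3,\qquad a_2=0.13,\qquad a_3>0.049,\qquad a_4>0.016.
\]
The derivative $f'(2)$ is a positive multiple of $\sum_{j\ge0}(2j-1)a_j>0.047$. Green's identity gives
\[
 \Big(\theta_1(2)-\frac25\Big)\int_0^2ff_1\dd s=4f'(2)f_1(2)>0.
\]
Hence $\theta_{-1}(2)>12/5$, and $\Lambda_3<48/5<\Lambda_{-1}$ for $\Phi\in[2,3]$. This proves~\eqref{eq:small}.

Dropping the potential in~\eqref{eq:unit} shows that the second eigenvalue of this form is at least $j_{1,1}^2>14$ for every $l$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. By~\eqref{eq:small} and Proposition~\ref{prop:disk}\,(i), only the fibers $l=0,\dots,m-1$ can have an eigenvalue below $\theta_m$, and each of them has at most one. Thus $\mu_{m+1}^b(\cB)\ge b\theta_m$. The reverse inequality is Theorem~\ref{thm:main} for $\Omg=\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Put $m=n-1$. Then $m\ge\Phi$ and $\mu_n^b(\cB)=b\theta_m$, by Proposition~\ref{prop:order} in case~(a) and by~\eqref{eq:order} in case~(b). It remains to apply Theorem~\ref{thm:main}.
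\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $n=N_b(E;\cB)$. If $\mu_n^b(\cB)\ge b$, then $n\ge2$, and Theorem~\ref{thm:iso}\,(b) gives $\mu_n^b(\Omg)\le E$. Otherwise $n=\lceil\Phi\rceil$, and $\mu_n^b(\Omg)<b$ by~\eqref{eq:U} and Proposition~\ref{prop:borsuk} with $m=n-1<\Phi$. This last inequality is the one obtained in~\cite{FFGKS}.
\end{proof}

\section{The case of integer flux}\label{sec:integer}
In this section $m=n-1$. We first determine when $U_P$ is an eigenfunction.

\begin{lem}\label{lem:quad}
Let $\Phi=m$, and let $P$ have degree $m$ and zeros $z_1,\dots,z_m$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $U_P$ is a magnetic Neumann eigenfunction with eigenvalue $b$;
\item[(ii)] $\nb\psi=0$ on $\p\Omg$;
\item[(iii)] the quadrature identity~\eqref{eq:quad} holds.
\end{itemize}
\end{lem}

\begin{proof}
The equivalence of (i) and (ii) follows from Proposition~\ref{prop:U}. For harmonic $h\in C^\infty(\overline\Omg)$, Green's formula and~\eqref{eq:psi} give
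\[
 \int_{\p\Omg}h\,\p_\nu\psi\dd\cH^1=b\int_\Omg h\dd x-2\pi\sum_{j=1}^mh(z_j).
\]
Here $b=2\pi m/|\Omg|$, and $h|_{\p\Omg}$ is an arbitrary smooth function. Hence (ii) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) By~\eqref{eq:order}, the assumption means that $\mu_{m+1}^b(\Omg)=b$. By Proposition~\ref{prop:borsuk} there is $P\in\cP_m$ such that $U_P$ is orthogonal to the first $m$ eigenfunctions. The Rayleigh quotient of $U_P$ is then at least $b$. By~\eqref{eq:U}, $P$ has degree $m$ and the quotient equals $b$. Hence $U_P$ is an eigenfunction, and Lemma~\ref{lem:quad} gives~\eqref{eq:quad}.

If $m=1$, place the origin at $z_1$. By~\eqref{eq:psi}, the function $z(b\bar z-4\p_z\psi)$ is holomorphic in $\Omg$. On $\p\Omg$ it equals $b|z|^2$, which is real. It is therefore constant, so $\Omg$ is a disk.

\smallskip
\noindent(ii) Let $m\ge2$. For small $a>0$ we set
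\[
 \Omg:=g(\dD),\qquad g(\zeta):=\frac{\zeta}{1-a\zeta^m}.
\]
As $a\to0$, the map $g$ tends to the identity in $C^\infty(\overline\dD)$. For small $a$ it is thus univalent, and $\Omg$ is smooth and convex. Since $g$ is not a M\"obius map, $\Omg$ is not a disk.

On $\p\dD$ we have $\overline{g(\zeta)}=\zeta^{m-1}/(\zeta^m-a)$. Let $\zeta_1,\dots,\zeta_m$ be the $m$-th roots of $a$, and put $z_j:=g(\zeta_j)$. For holomorphic $h\in C^\infty(\overline\Omg)$ the residue theorem gives
\[
 \int_\Omg h\dd x=\frac1{2\ii}\oint_{\p\Omg}h(z)\bar z\dd z
 =\frac\pi m\,\frac{1+(m-1)a^2}{(1-a^2)^2}\sum_{j=1}^mh(z_j).
\]
The choice $h=1$ identifies the coefficient as $|\Omg|/m$, and taking real parts yields~\eqref{eq:quad}.

Let $P\in\cP_m$ have the zeros $z_1,\dots,z_m$, and put $b_0:=2\pi m/|\Omg|$. By Lemma~\ref{lem:quad}, at $b=b_0$ the function $U:=U_P$ is an eigenfunction with eigenvalue $b_0$. For a disk with flux $m$, \eqref{eq:order} shows that the Landau level is a simple eigenvalue with index $m+1$. The eigenvalues depend continuously on $(a,b)$, as one sees by pulling the form back to $\dD$. We may therefore fix $a>0$ so small that
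\[
 \mu_m^{b_0}(\Omg)<b_0<\mu_{m+2}^{b_0}(\Omg).
\]
Then $\mu_{m+1}^{b_0}(\Omg)=b_0=\mu_{m+1}^{b_0}(\cB)$. Both eigenvalues are simple, and hence differentiable in $b$ at $b_0$.

To compute the derivatives, we keep $\Omg$ and $P$ fixed and differentiate the identity~\eqref{eq:U},
\[
 \frh_b^\Omg[e^{bv_\Omg}P]-b\|e^{bv_\Omg}P\|^2=2\pi m-b|\Omg|,
\]
at $b=b_0$. The terms containing the derivative of $e^{bv_\Omg}P$ cancel because $U$ is an eigenfunction. The Feynman--Hellmann formula, applied to $\Omg$ and in the same way to $\cB$, gives
\begin{equation}\label{eq:FH}
 \frac{\mathrm d}{\mathrm db}\mu_{m+1}^b(\Omg)\Big|_{b=b_0}=1-\frac{|\Omg|}{\|U\|^2},\qquad
 \frac{\mathrm d}{\mathrm db}\mu_{m+1}^b(\cB)\Big|_{b=b_0}=1-\frac{|\Omg|}{\|U_\circ\|_{L^2(\cB)}^2},
\end{equation}
where $U_\circ:=e^{b_0v_\cB}(z/R)^m$.

It remains to compare the two norms. We apply Lemma~\ref{lem:level} with $b=b_0$. Since $\alpha>0$, it shows that
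\[
 T(S(t))=t+T(S(0))+\int_0^t(q-1)\dd\tau\ge t,
\]
with strict inequality for $t\ge t_\star$. Thus $S(t)\le T^{-1}(t)$, strictly for $t\ge t_\star$. For the disk and $P=(z/R)^m$ we have $\psi\ge0$ and $S=T^{-1}$. Consequently,
\[
\begin{aligned}
 \|U\|^2\ge\int_\Omg\min\{1,e^{-2\psi}\}\dd x
 &=|\Omg|-\frac{4\pi}{b_0}\int_0^\infty e^{-2t}S(t)\dd t\\
 &>|\Omg|-\frac{4\pi}{b_0}\int_0^\infty e^{-2t}T^{-1}(t)\dd t=\|U_\circ\|_{L^2(\cB)}^2.
\end{aligned}
\]
By~\eqref{eq:FH}, the difference $\mu_{m+1}^b(\Omg)-\mu_{m+1}^b(\cB)$ has a positive derivative at its zero $b_0$. It is therefore positive for all $b>b_0$ sufficiently close to $b_0$.
\end{proof}

\end{document}
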